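\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\GE}{\Gamma_{\!E}}

\begin{document}

\begin{center}
{\Large\bf Gravitational Waves from Quasi-stable Strings\\[2mm]
beyond the Sudden Collapse Approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the gravitational wave background from quasi-stable strings without assuming that loop production stops when the monopoles reenter the horizon. At that time, $t_M$, a typical segment is about fifty horizons long, and a monopole cannot absorb string faster than light. We find an exact solution of a kinetic model for the segments, in which loop production fades as $\exp[-(t/t_c)^{3/2}]$ with $t_c>10\,t_M$. The low frequency loop signal is then more than 30 times the usual estimate. For an arbitrary distribution of segment lengths the factor is at least 16. We reduce the spectrum, summed over all harmonics, to a single integral. We also prove two optimal inequalities which do not rely on the kinetic model. The first, $\Omega(nf)\geq n^{-1/3}\Omega(f)$ for cusp dominated loops and integer $n$, implies that loops which explain the pulsar timing signal lie within the reach of LISA, however much the strings were inflated. The second bounds the tension $G\mu$ from below in terms of the amplitude and slope of the spectrum.
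\end{abstract}

\section{Introduction}

Cosmic strings are produced in many symmetry breaking chains of Grand Unified Theories (GUTs), $SO(10)$ being a well known case \cite{KLS}. If the $U(1)$ responsible for the strings descends from a non-Abelian factor, they can end on monopoles and the network has a finite lifetime \cite{PV}. This possibility is of particular interest because the nanohertz background indicated by pulsar timing arrays (PTAs) \cite{NG15} rises too steeply to be explained by ordinary stable strings \cite{NGnp}.

The lifetime may be set by monopole pair creation, in which case the strings are called metastable \cite{LSS,BDS}. Lazarides, Maji and Shafi \cite{LMS} proposed the alternative of `quasi-stable' strings. Here pair creation is negligible, and the network is destroyed by partially inflated monopoles which reenter the horizon at a time $t_M$. They found that tensions up to $G\mu\sim10^{-10}$ satisfied the PTA limits of the time. They later showed that $G\mu\sim10^{-6}$ fits the NANOGrav data, and evades the LIGO-Virgo bound if the strings are also partially inflated \cite{LMS2}. A similar cosmology can result from the early breaking of metastable strings \cite{TCHK}. Analytic templates were recently given in Refs.~\cite{AS,RMS}, extending work on stable strings \cite{SAG,SS}.

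The spectra of Refs.~\cite{LMS,LMS2,AS,RMS} share one approximation: loops are produced at the full scaling rate until some instant, and not at all afterwards. This instant is identified with $t_M$, estimated in order of magnitude, or left free. The PTA signal, however, is dominated by the last loops to be formed, so it depends directly on how production ends.

In this paper we remove this approximation in two ways. First, we derive the end of loop production from a kinetic equation for the string segments and compute the resulting spectrum. For a given monopole abundance, the low frequency signal grows by more than an order of magnitude. This part rests on a mean-field model whose assumptions are listed in Sec.~\ref{sec:cosmo}. Second, we prove two inequalities which hold however loop production begins and ends. One of them turns the asymptotic $f^{-1/3}$ tail, known from particular cosmologies \cite{CLM,BBS}, into a lower bound valid at all frequencies. The other gives the smallest tension that can produce a given rising spectrum. We close with the consequences for the GUT models of Ref.~\cite{LMS}.

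\section{Cosmology of the Collapsing Network}
\label{sec:cosmo}

We assume that the strings reach scaling at $t_F\ll t_M$ and that the network disappears during radiation domination. As in Ref.~\cite{LMS}, $t_M$ is defined through the number density of monopole-antimonopole pairs in the absence of annihilation,
\begin{equation}
\tilde n(t)=(2t_M)^{-3}\,(t_M/t)^{3/2}.
\end{equation}
By the length of a string we mean its energy divided by $\mu$. A scaling network contains a length $1/(\xi t)^2$ per unit volume, where $\xi\simeq0.27$ \cite{SS}. The mean length per pair is therefore $1/\lambda$, with
\begin{equation}\label{eq:lambda}
\lambda(t)=\xi^2t^2\tilde n,\qquad \lambda t=\frac{\xi^2}{8}\left(\frac{t}{t_M}\right)^{3/2}.
\end{equation}
At $t_M$ this gives $1/\lambda\simeq110\,t_M$. Replacing the network at $t_M$ by segments of length $2t_M$, as in Ref.~\cite{LMS}, thus discards $98\%$ of its energy.

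The monopoles cannot remove this energy quickly. Describe the string by comoving coordinates $\mathbf x(\eta,\sigma)$, where $\eta$ is conformal time and $\partial_\eta\mathbf x\cdot\partial_\sigma\mathbf x=0$. Its length is $l=a\int\epsilon\,d\sigma$, where $a$ is the scale factor, $\epsilon=|\partial_\sigma\mathbf x|/\sqrt{1-v_\perp^2}$ and $v_\perp=|\partial_\eta\mathbf x|$. An end located at $\sigma_e(\eta)$ has squared velocity
\begin{equation}
v^2=v_\perp^2+(1-v_\perp^2)\left(\epsilon\,\frac{d\sigma_e}{d\eta}\right)^2\leq1 .
\end{equation}
Its contribution to $dl/dt$ is $\pm\epsilon\,d\sigma_e/d\eta$, which is therefore at most $1$ in magnitude. This holds whether the monopole stores the energy, radiates it, or loses it by friction.

We model the segments by the following three assumptions.
\begin{enumerate}
\item[(A)] Away from the ends, stretching and loop emission change the length at the same fractional rate as in the scaling network. There the length per comoving volume is proportional to $a^3/t^2\propto t^{-1/2}$, so this rate is $-1/2t$. The same prescription is used for long metastable segments in Refs.~\cite{LSS,BDS}.
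\item[(B)] Each end absorbs length at a mean rate $\beta$. By the argument above, $0\leq\beta\leq1$.
\item[(C)] Loops of length $\alpha t$, with $\alpha=0.1$, are emitted at the scaling rate per unit length, but only the excess $(l-\theta t)_+\equiv\max(l-\theta t,0)$ of each segment is counted. We allow $\alpha\leq\theta\leq2$. The choice $\theta=\alpha$ only requires the loop to fit on the segment. The choice $\theta=2$ forbids loop production by subhorizon segments, as in Ref.~\cite{LMS}.
\end{enumerate}
The number density of segments per unit length, $\mathcal N(l,t)$, then obeys
\begin{equation}\label{eq:kin}
\partial_t\mathcal N+\frac{3}{2t}\,\mathcal N-\partial_l\left[\left(\frac{l}{2t}+2\beta\right)\mathcal N\right]=\mathcal C[\mathcal N].
\end{equation}
The term $\mathcal C$ describes intercommutations between different segments. It conserves their number and total length, and it vanishes when $\mathcal N$ is exponential in $l$ (see Appendix). The loop production rate, in units of its scaling value, is
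\begin{equation}\label{eq:wdef}
w(t)=\xi^2t^2\int_0^\infty dl\,(l-\theta t)_+\,\mathcal N(l,t).
\end{equation}

Eq.~(\ref{eq:kin}) has the exact solution
\begin{equation}\label{eq:sol}
\mathcal N(l,t)=\tilde n\,\lambda\,\exp\left(-\lambda l-\tfrac43\beta\lambda t\right),
\end{equation}
which has the required number and length densities for $t\ll t_M$. Indeed, $\lambda\propto t^{1/2}$, so the first two terms of Eq.~(\ref{eq:kin}) give $\mathcal N\,(1/2t-\lambda l/2t-2\beta\lambda)$. The third term gives the opposite, and $\mathcal C=0$. Exponential length distributions are familiar from randomly broken strings \cite{LSS,TCHK}. In the Appendix we show that intercommutations also drive any other initial distribution to this form while the end term is still negligible. Substituting Eq.~(\ref{eq:sol}) into Eq.~(\ref{eq:wdef}), we find
\begin{equation}\label{eq:w}
w(t)=\exp\left[-\left(\frac{t}{t_c}\right)^{3/2}\right],\qquad
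R\equiv\left(\frac{t_c}{t_M}\right)^{3/2}=\frac{8}{\xi^2\left(\frac43\beta+\theta\right)} .
\end{equation}
Since $\beta\leq1$ and $\theta\leq2$, we have $R>32$ and $t_c>10\,t_M$.

The delay does not depend on the exponential form. Take any solution of Eq.~(\ref{eq:kin}), and let $n_s=\int\mathcal N dl$ and $\mathcal L=\int l\mathcal N dl$, with $n_s\leq\tilde n$ and $\xi^2t^2\mathcal L=1$ at $t_F$. The first two moments of Eq.~(\ref{eq:kin}) are
\begin{equation}\label{eq:mom}
\frac{d}{dt}\left(t^{3/2}n_s\right)=-2\beta t^{3/2}\mathcal N(0,t),\qquad
\frac{d}{dt}\left(t^2\mathcal L\right)=-2\beta t^2n_s .
\end{equation}
The first gives $n_s\leq\tilde n$ at all later times. The second then gives
\[
1\geq\xi^2t^2\mathcal L\geq1-2\beta\int_0^t\lambda\,dt'=1-\tfrac43\beta\lambda t .
\]
Using $l\geq(l-\theta t)_+\geq l-\theta t$ in Eq.~(\ref{eq:wdef}), we conclude that
\begin{equation}\label{eq:wbound}
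\left[1-(t/t_c)^{3/2}\right]_+\leq w(t)\leq1\qquad(t\geq t_F).
\end{equation}
Only the two conservation laws of $\mathcal C$ were used here.

\section{Stochastic Gravitational Wave Background}

A loop formed at $t_i$ shrinks according to $dl/dt=-\Gamma G\mu$, with $\Gamma\simeq50$. The scaling distribution of Ref.~\cite{BOS} is multiplied by $w$ evaluated at the time of formation, so that during radiation domination
\begin{equation}\label{eq:n}
n(l,t)=\frac{A\,w(t_i)\,\Theta(\alpha t-l)}{t^{3/2}(l+\Gamma G\mu t)^{5/2}},\qquad
t_i=\frac{l+\Gamma G\mu t}{\alpha+\Gamma G\mu},
\end{equation}
with $A=0.18$ and $w=0$ before $t_F$. The distribution of Ref.~\cite{LMS} corresponds to $w=1$ for $t_F<t<t_M$ and $w=0$ otherwise.

A fraction $P_k$ of the power $\Gamma G\mu^2$ is emitted at frequency $2k/l$, where $\sum_kP_k=1$. As usual, we take $\Gamma$ and $P_k$ to be constant in time, neglecting the backreaction effects studied in Ref.~\cite{WOB}. The standard choice is
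\begin{equation}\label{eq:Pk}
P_k=k^{-q}/\zeta(q),
\end{equation}
with $q=4/3$ for cusps and $q=5/3$ for kinks. We denote by $\Omega(f)$ the mean present energy density radiated by the loops per unit $\ln f$, in units of the critical density. Radiation from the segments, which may be strongly suppressed \cite{Chitose}, would add to it.

\subsection{Gravitational Waves from String Loops}

We set $a=1$ today. Suppose first that all the power is emitted in the fundamental mode. Radiation emitted at time $t$ is observed at $f=2a/l$, and $d\ln f/dt=H+\Gamma G\mu/l$, where $H$ is the Hubble parameter. The present energy of the waves emitted during $dt$ is $dE=\Gamma G\mu^2a\,dt$. For one loop we thus have
\begin{equation}\label{eq:oneloop}
f\,\frac{dE}{d\ln f}=\frac{2\Gamma G\mu^2a^2}{Hl+\Gamma G\mu}.
\end{equation}
Let $\Omega_1(f)$ be the spectrum obtained by summing $dE/d\ln f$ over all loops. Restoring the harmonics gives
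\begin{equation}\label{eq:harm}
\Omega(f)=\sum_{k\geq1}P_k\,\Omega_1(f/k).
\end{equation}
Eqs.~(\ref{eq:oneloop}) and (\ref{eq:harm}) hold for any expansion history.

We now specialize to loops which decay during radiation domination. We take $a=(2H_rt)^{1/2}$, with $H_r=H_0\sqrt{\Omega_{r,0}}$, and ignore changes in the number of relativistic species. A loop disappears at the time $t_e$ given by $\Gamma G\mu\,t_e=(\alpha+\Gamma G\mu)t_i$. During its life, $u=(t/t_e)^{1/2}$ runs from $u_0$ to $1$, and $l=\Gamma G\mu\,t_e(1-u^2)$. Its fundamental frequency is $f=\nu(t_i)X(u)$, where
\begin{equation}
u_0^2=\frac{\Gamma G\mu}{\alpha+\Gamma G\mu},\qquad
X(u)=\frac{u}{1-u^2},\qquad
\nu^2(t_i)=\frac{8H_r}{\Gamma G\mu\,(\alpha+\Gamma G\mu)\,t_i}.
\end{equation}
The inverse function of $X$ is $U(x)=2x/(1+\sqrt{1+4x^2})$. We write $x_0=X(u_0)$, and $f_c$, $f_M$, $f_F$ for the values of $\nu$ at $t_c$, $t_M$, $t_F$.

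By Eq.~(\ref{eq:n}), the comoving number of loops formed per unit $\ln t_i$ is $Aw\,(2H_r/\Gamma G\mu t_e)^{3/2}$. Each of them contributes $dE=\frac23\Gamma G\mu^2(2H_r)^{1/2}t_e^{3/2}\,d(u^3)$, and $t_e$ cancels in the product. Dividing by $3H_0^2/8\pi G$ and using $|d\ln t_i|=2\,d\ln\nu$, we obtain
\begin{equation}\label{eq:conv}
\Omega_1(f)=\Omega_*\int d\ln\nu\;w\big(t_i(\nu)\big)\,K(f/\nu),\qquad
\Omega_*=\frac{128\pi}{9}A\,\Omega_{r,0}\sqrt{\frac{G\mu}{\Gamma}} .
\end{equation}
Here $\Omega_*$ is the familiar plateau height. The kernel vanishes for $x<x_0$, and otherwise
\begin{equation}\label{eq:K}
K(x)=\frac{dU^3}{d\ln x}=3U^3c,\qquad c=\frac{1-U^2}{1+U^2}=\frac1{\sqrt{1+4x^2}} .
\end{equation}
We change the integration variable from $\nu$ to $u$. For the $k$th harmonic, $(t_i/t_c)^{1/2}=kX(u)f_c/f$. With Eq.~(\ref{eq:w}), the spectrum becomes
\begin{equation}\label{eq:main}
\Omega(f)=\Omega_*\sum_{k\geq1}P_k\int_{u_k}^1du\,3u^2\exp\left[-\left(\frac{kf_c}{f}\,\frac{u}{1-u^2}\right)^3\right],
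\end{equation}
where $u_k=\max\{u_0,U(f/kf_F)\}$. For a sudden collapse at $t_M$ and $t_F\to0$, the integral is replaced by $[U^3(f/kf_M)-u_0^3]_+$, which is the known single-mode result (cf.~Refs.~\cite{AS,RMS}).

To compare different functions $w$ at low frequencies, we use instead the variable $s=(t_i/t_c)^{3/2}$. Since $d(u^3)/d(X^3)=(1-u^2)^4/(1+u^2)$, we have
\begin{equation}
\Omega(f)=\Omega_*x^3\sum_{k\geq1}\frac{P_k}{k^3}\int_{(kx_0/x)^3}^\infty ds\;w\,\frac{(1-u^2)^4}{1+u^2},
\end{equation}
with $x=f/f_c$ and $u=U(xs^{1/3}/k)$. The last factor is at most $1$ and tends to $1$ as $x\to0$. Hence
\begin{equation}\label{eq:IR}
\Omega(f)\leq\Omega_*\left(\frac{f}{f_c}\right)^3\sum_{k\geq1}\frac{P_k}{k^3}\int_0^\infty w\,ds ,
\end{equation}
and by dominated convergence the two sides agree asymptotically for $x_0\ll x\ll1$. For $t_F\to0$, the integral $\int w\,ds$ equals $1/R$ for the sudden collapse and $1$ for Eq.~(\ref{eq:w}). It is at least $1/2$ for any $w$ obeying Eq.~(\ref{eq:wbound}). In the range $x_0f_M\ll f\ll f_c$, where both spectra grow as $f^3$, we therefore find
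\begin{equation}\label{eq:enh}
\frac{\Omega}{\Omega_{\rm sudden}}=R\quad\text{for Eq.~(\ref{eq:w})},\qquad
\frac{\Omega}{\Omega_{\rm sudden}}\geq\frac R2\quad\text{in general}.
\end{equation}

\subsection{Sum over the Harmonics}

For the weights in Eq.~(\ref{eq:Pk}), define
\begin{equation}
S(x)=\sum_kP_k\int_0^1du\,3u^2e^{-(kX(u)/x)^3},\qquad S_0(x)=\sum_kP_k\,U^3(x/k).
\end{equation}
The production rate can be written as $w=e^{-s}-\Theta(t_F-t)+(1-e^{-s})\Theta(t_F-t)$, and the last term lies between $0$ and $(t_F/t_c)^{3/2}$. Extending the $u$ integral from $u_0$ down to $0$ adds at most $u_0^3$. At every frequency, therefore,
\begin{equation}\label{eq:template}
\frac{\Omega(f)}{\Omega_*}=S\!\left(\frac f{f_c}\right)-S_0\!\left(\frac f{f_F}\right)+\Delta,\qquad
-u_0^3\leq\Delta\leq\left(\frac{t_F}{t_c}\right)^{3/2}.
\end{equation}

The sums can be performed by the Mellin transform method \cite{FGD}. Denoting Euler's gamma function by $\GE$, we have
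\begin{equation}
M(z)\equiv\int_0^1du\,3u^2X^{-z}=\frac32\,\frac{\GE\!\left(\frac{3-z}2\right)\GE(1+z)}{\GE\!\left(\frac{5+z}2\right)},\qquad-1<{\rm Re}\,z<3 .
\end{equation}
We insert $e^{-y^3}=\int\frac{dz}{2\pi i z}\,\GE(1+z/3)\,y^{-z}$, taken along a vertical line with $0<{\rm Re}\,z<3$. The sum and both integrals converge absolutely and may be interchanged, which gives
\begin{equation}\label{eq:MB}
S(x)=\int\frac{dz}{2\pi i}\,\frac{x^z}{z}\,\GE\!\left(1+\frac z3\right)M(z)\,\frac{\zeta(q+z)}{\zeta(q)} .
\end{equation}
Integration by parts gives $\int_0^\infty x^{-z-1}U^3dx=M(z)/z$. Thus $S_0$ is given by the same formula without the factor $\GE(1+z/3)$.

Both integrands decay exponentially along vertical lines, so the contour can be shifted. The poles at $z=3+2j$ give the asymptotic series for small $x$,
\begin{equation}\label{eq:small}
S(x)\sim\sum_{j\geq0}(-1)^j\frac{3\,(2j+2)!}{j!\,(j+3)!}\,\GE\!\left(2+\frac{2j}3\right)\frac{\zeta(q+3+2j)}{\zeta(q)}\,x^{3+2j}.
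\end{equation}
For $1<q<2$, the poles at $z=0$, $1-q$ and $-1$ give the behavior at large $x$,
\begin{equation}\label{eq:large}
S(x)=1-\GE\!\left(\frac{4-q}3\right)\frac{M(1-q)}{(q-1)\zeta(q)}\,x^{1-q}
-\GE\!\left(\frac23\right)\frac{3\zeta(q-1)}{2\zeta(q)}\,x^{-1}+O(x^{-2}).
\end{equation}
The expansions of $S_0$ are obtained by deleting the explicit factors $\GE$.

\subsection{Bounds Independent of the Network History}

Neither of the following bounds uses assumptions (A)--(C).

\paragraph{A floor at high frequencies.}
Consider any population of loops, with arbitrary formation times and initial lengths, all of which have decayed by today. Allow any expansion history in which $H$ is positive and does not increase. We claim that, for any $P_k$,
\begin{equation}\label{eq:floor1}
f\,\Omega(f)\ \text{is a nondecreasing function of } f,
\end{equation}
and that, for the weights in Eq.~(\ref{eq:Pk}),
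\begin{equation}\label{eq:floor2}
\Omega(nf)\geq n^{1-q}\,\Omega(f)\qquad\text{for all $f$ and } n=1,2,3,\dots
\end{equation}

To prove this, note that the frequency $2a/l$ of a given loop increases from its initial value to infinity. Meanwhile $a$ increases and $Hl$ decreases, so the right hand side of Eq.~(\ref{eq:oneloop}) increases. Below its initial frequency the loop contributes nothing. Summing over the loops, we see that $F(f)=f\Omega_1(f)$ is nondecreasing. Eq.~(\ref{eq:harm}) reads $f\Omega(f)=\sum_kkP_kF(f/k)$, which proves Eq.~(\ref{eq:floor1}).

Next, group the harmonics $j$ contributing at frequency $nf$ into blocks $n(k-1)<j\leq nk$. Each block has $n$ terms, and in it $j^{1-q}\geq(nk)^{1-q}$ and $F(nf/j)\geq F(f/k)$. Therefore
\begin{align}
\Omega(nf)&=\frac1{nf\zeta(q)}\sum_jj^{1-q}F(nf/j)\nonumber\\
&\geq\frac{n^{1-q}}{f\zeta(q)}\sum_kk^{1-q}F(f/k)=n^{1-q}\,\Omega(f).
\end{align}

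The factor $n^{1-q}$ cannot be improved for $1<q<2$. For $u_0\to0$, sudden onset and collapse give $\Omega/\Omega_*=S_0(f/f_M)-S_0(f/f_F)$. By Eq.~(\ref{eq:large}) this is asymptotically proportional to $f^{1-q}$, so it saturates Eq.~(\ref{eq:floor2}) as $f\to\infty$. The proof does not apply to stable strings, whose surviving loops have not yet swept through all frequencies.

\paragraph{A lower bound on the tension.}
We return to Eq.~(\ref{eq:conv}), with arbitrary $P_k$ and any $0\leq w\leq1$ which tends to zero at late times. For two frequencies $f_1$ and $f_2=rf_1$ with $r>1$, define
\[
b_j=\left[u_0^3+\Omega(f_j)/\Omega_*\right]^{1/3},\qquad\rho=b_2/b_1 .
\]
We claim that a rising spectrum, $\rho\geq1$, satisfies
\begin{equation}\label{eq:tension}
u_0^3+\frac{\Omega(f_2)}{\Omega_*}\leq\left(\frac{r-\rho}{r-1/\rho}\right)^{3/2}.
\end{equation}

The proof is a rearrangement argument of the Neyman--Pearson type. Rescaling $\nu$ in each term of Eq.~(\ref{eq:harm}), we can write
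\begin{equation}
\Omega(f_1)=\Omega_*\int W(x)K(x)\,d\ln x,\qquad
\Omega(f_2)=\Omega_*\int W(x)K(rx)\,d\ln x,
\end{equation}
where $W(x)=\sum_kP_k\,w\big(t_i(f_1/kx)\big)$ lies between $0$ and $1$ and vanishes as $x\to\infty$. In particular, $u_0\leq b_j<1$. From Eq.~(\ref{eq:K}),
\begin{equation}
\frac{d\ln K}{d\ln x}=c^2+3c-1 ,
\end{equation}
which decreases with $x$. Hence $K(rx)/K(x)$ decreases for $x\geq x_0$.

Put $x_1=X(b_1)$ and $\Lambda=K(rx_1)/K(x_1)$. The function $K(rx)-\Lambda K(x)$ is nonpositive for $x>x_1$. It is nonnegative for $x<x_1$, including the range $x<x_0$ where $K(x)=0$. The function $\Theta(x_1-x)-W(x)$ has the same signs, and so
\begin{equation}
\int\big[\Theta(x_1-x)-W(x)\big]\big[K(rx)-\Lambda K(x)\big]\,d\ln x\geq0 .
\end{equation}
The terms proportional to $\Lambda$ cancel by the choice of $x_1$. What remains is $U^3(rx_1)\geq b_2^3$, that is, $X(b_2)\leq rX(b_1)$. Substituting $b_1=b_2/\rho$ gives $b_2^2(r-1/\rho)\leq r-\rho$, which is Eq.~(\ref{eq:tension}). Equality is attained for $P_1=1$ and a sudden collapse, so the bound is optimal in this class.

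For $u_0\to0$ and $r\to1$, the bound takes a simple form in terms of the local slope $n_T=d\ln\Omega/d\ln f$:
\begin{equation}\label{eq:local}
G\mu\geq\Gamma\left(\frac{9\,\Omega(f)}{128\pi A\,\Omega_{r,0}}\right)^2\left(\frac{3+n_T}{3-n_T}\right)^3 .
\end{equation}

\section{Results}

We take $\Omega_{r,0}=9.15\times10^{-5}$ and $h=0.678$. For $\Gamma G\mu\ll\alpha$,
\begin{align}
h^2\Omega_*&\simeq4.8\times10^{-8}\left(\frac{G\mu}{10^{-6}}\right)^{1/2},\\
f_c&\simeq18~{\rm nHz}\left(\frac{G\mu}{10^{-6}}\right)^{-1/2}\left(\frac{t_c}{100~{\rm sec}}\right)^{-1/2}.
\end{align}
The loops decay during radiation domination if $t_c\ll8\times10^8\,(G\mu/10^{-6})$ sec, which includes the region favored by the PTA data \cite{LMS2}. For a later collapse, Eq.~(\ref{eq:n}) should be redshifted into the matter era as in Ref.~\cite{LMS}.

Table~\ref{tab:R} shows the delay and the enhancement for three choices of $\beta$ and $\theta$. The first row has the fastest possible absorption and no loops from subhorizon segments, and so gives the smallest effect. The results depend only weakly on the linearity assumed in (C). If the production rate is instead the $3/2$ power of Eq.~(\ref{eq:wdef}), as the one-scale model would suggest, the general bound $R/2$ becomes $2R/5$.

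\begin{table}[htbp]
\centering
\begin{tabular}{cc|cccc}
$\beta$&$\theta$&$t_c/t_M$&$f_c/f_M$&$R$&$R/2$\\ \hline
1&2&10.3&0.31&32.9&16.5\\
0&2&14.4&0.26&54.9&27.4\\
1&0.1&18.0&0.24&76.6&38.3
\end{tabular}
\caption{Collapse time, shift of the turnover frequency, and the enhancement factors in Eq.~(\ref{eq:enh}), for $\xi=0.27$.}
\label{tab:R}
\end{table}

For cusps, Eqs.~(\ref{eq:small}) and (\ref{eq:large}) give, at small and large $x$ respectively,
\begin{align}
S&\simeq0.295\,x^3-1.27\,x^5,& S&\simeq1-1.383\,x^{-1/3}+0.549\,x^{-1},\\
S_0&\simeq0.295\,x^3-0.84\,x^5,& S_0&\simeq1-1.283\,x^{-1/3}+0.405\,x^{-1}.
\end{align}
A sudden collapse placed at $t_c$ thus reproduces the $f^3$ tail and the plateau, but its turnover is too sharp. The cutoff time obtained from PTA fits, about $2\times10^2$ sec in Ref.~\cite{LMS2}, should accordingly be read as an estimate of $t_c$. For the cases in Table~\ref{tab:R}, it corresponds to $t_M\sim10$--$20$ sec. Eq.~(\ref{eq:IR}) also gives an upper bound, valid at all frequencies, with which any model can be checked against a PTA limit:
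\begin{equation}
h^2\Omega(f)\leq2.3\times10^{-9}\left(\frac{G\mu}{10^{-6}}\right)^2\left(\frac{t_c}{100~{\rm sec}}\right)^{3/2}\left(\frac f{10~{\rm nHz}}\right)^3 .
\end{equation}

We now apply the two inequalities. NANOGrav \cite{NG15} finds a median strain amplitude of $2.4\times10^{-15}$ at $1~{\rm yr}^{-1}$ for a fixed slope $n_T=2/3$. When the slope is free, the medians are $6.4\times10^{-15}$ and $n_T=1.8$. At $10$ nHz these power laws give $h^2\Omega\simeq1.7\times10^{-9}$ and $3.2\times10^{-9}$. If cusp dominated loops supply at least $10^{-9}$ there, Eq.~(\ref{eq:floor2}) gives
\begin{equation}\label{eq:LISA}
h^2\Omega(3~{\rm mHz})\geq1.4\times10^{-11},\qquad h^2\Omega(25~{\rm Hz})\geq7\times10^{-13}.
\end{equation}
The first value is two orders of magnitude above the nominal LISA sensitivity of roughly $10^{-13}$ \cite{Sens}. For kinks it becomes $2\times10^{-13}$. Partial inflation of the strings and early matter domination are commonly invoked to satisfy the ground-based limits \cite{LMS2,HK}. Neither can lower the signal below Eq.~(\ref{eq:LISA}). That would require a change in how individual loops radiate, such as a suppression of the high harmonics.

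Finally, we evaluate the median power law with $n_T=1.8$ at $f_1=4$ nHz and $f_2=10$ nHz. Then $r=2.5$ and $\rho\simeq1.73$. The $u_0^3$ terms are negligible, since $u_0^3h^2\Omega_*<10^{-14}$ for $G\mu\leq10^{-7}$. Eq.~(\ref{eq:tension}) requires $\Omega_*\gtrsim4.0\,\Omega(f_2)$, or
\begin{equation}
G\mu\gtrsim7\times10^{-8}.
\end{equation}
This is about sixteen times stronger than the condition that the plateau exceed the signal. It holds for any harmonic content and any production history not exceeding the scaling rate, provided the loops decay during radiation domination. The number refers to the median spectrum and is not a confidence limit.

\section{Implications for GUTs with Quasi-stable Strings}

In Ref.~\cite{LMS} the scenario is realized in $SO(10)$ broken via $SU(4)_c\times SU(2)_L\times SU(2)_R$, and in trinification. In such models $t_M\propto e^{2N_M}$, where $N_M$ is the number of $e$-foldings experienced by the monopoles. A given low frequency signal therefore requires $\frac12\ln(t_c/t_M)$ fewer $e$-foldings than previously estimated, or $1.2$--$1.4$ fewer for the cases in Table~\ref{tab:R}.

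The monopoles in both models carry unconfined flux and dissipate the energy they absorb, so that $\beta>0$. The absorbed power per unit volume is $2\beta\mu n_s$, and the total energy density is $\rho_{\rm tot}=3/32\pi Gt^2$. For the solution in Eq.~(\ref{eq:sol}), $t^2\mathcal L$ falls from $\xi^{-2}$ to zero, and Eq.~(\ref{eq:mom}) gives
\begin{equation}
\int dt\,\frac{2\beta\mu n_s}{\rho_{\rm tot}}=\frac{32\pi}{3\xi^2}\,G\mu\simeq460\,G\mu ,
\end{equation}
independently of $\beta$. This is 55 times the energy fraction $8\pi G\mu/3$ carried by horizon-sized segments at $t_M$. In the region favored by the PTA data the energy is released around the time of nucleosynthesis. Its effect on the light elements depends on the particles emitted, and we have not evaluated it.

\section{Conclusions}

A quasi-stable network still contains about fifty horizon lengths of string per monopole pair when the monopoles reenter the horizon, and causality limits how fast they can absorb it. In the kinetic model studied here, loop production continues for at least ten times longer than has been assumed and then fades according to Eq.~(\ref{eq:w}). The resulting spectrum, Eqs.~(\ref{eq:main}) and (\ref{eq:MB}), exceeds the sudden collapse estimate by more than an order of magnitude in its $f^3$ tail. The assumptions of the model remain to be tested in a simulation of strings with ends.

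The inequalities in Eqs.~(\ref{eq:floor2}) and (\ref{eq:tension}) are independent of those assumptions. If quasi-stable loops produce the PTA signal, its amplitude and slope fix a minimum string tension. If these loops have the standard cusp spectrum, they also produce a signal well within the reach of LISA.

\appendix
\section*{Appendix: Relaxation of the Segment Distribution}

In the mean-field description, two segments of lengths $l_1$ and $l_2$ meet with a rate coefficient $\chi l_1l_2$, where $\chi$ is of order unity. The meeting point is uniformly distributed along each segment, and the parts beyond it are exchanged. Thus
\begin{align}
\mathcal C[\mathcal N](l)=\chi\int_0^ldx\int_0^\infty dx'\int_0^\infty dx''\,
\big[&\mathcal N(x+x')\,\mathcal N(l-x+x'')\nonumber\\
&-\mathcal N(l)\,\mathcal N(x'+x'')\big].
\end{align}
Each exchange conserves the number of segments and their total length. The bracket vanishes for exponential $\mathcal N$, because the arguments in the two products have the same sum. The same process occurs in interchange reactions of linear polymers, whose exponential equilibrium goes back to Flory \cite{Flory}. Ref.~\cite{TCHK} argues that such interactions between segments do not regenerate infinite strings.

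For $t\ll t_M$, the end term in Eq.~(\ref{eq:kin}) is of relative order $\lambda t\ll1$. We drop it and solve the remaining equation for arbitrary initial data. Write $\mathcal N=\tilde n\lambda\,p(y,\tau)$, with $y=\lambda l$ and $d\tau=\chi\tilde n\lambda^{-2}dt$, so that $\int p\,dy=\int yp\,dy=1$. In terms of $T(y)=\int_y^\infty p\,dy'$, the equation becomes
\begin{equation}
\partial_\tau p=\int_0^ydx\,T(x)\,T(y-x)-y\,p .
\end{equation}
The Laplace transforms with respect to $y$ are related by $\hat p=1-z\hat T$, and so
\begin{equation}
-z\,\partial_\tau\hat T=\hat T^2-\hat T-z\,\partial_z\hat T .
\end{equation}
The substitution $1/\hat T=1+zY$ reduces this to $\partial_\tau Y=\partial_zY$. Its solution is $Y(z,\tau)=Y(z+\tau,0)$, where
\begin{equation}
Y(z,0)=\frac1{1-\hat p(z,0)}-\frac1z\ \longrightarrow\ 1\qquad(z\to\infty).
\end{equation}
Hence $\hat p\to1/(1+z)$ as $\tau\to\infty$, and $p$ converges in distribution to $e^{-y}$. For constant $\chi$, Eq.~(\ref{eq:lambda}) gives
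\begin{equation}
\tau=\frac{16\chi}{3\xi^4}\left[\left(\frac{t_M}{t_F}\right)^{3/2}-\left(\frac{t_M}{t}\right)^{3/2}\right],
\end{equation}
which is already very large one Hubble time after $t_F$. The exponential form in Eq.~(\ref{eq:sol}) is therefore established long before the ends become important.

\end{document}
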